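\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Dhat}{\widehat{D}}
\newcommand{\Mhat}{\widehat{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Xo}{\mathcal{X}^{\mathrm{ord}}}
\newcommand{\Yo}{\mathcal{Y}^{\mathrm{ord}}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Shifted convolution series at every prime]{$p$-adic properties of shifted convolution Dirichlet series at every prime}
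\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Mertens, and Ono expressed the generating function of the symmetrized shifted convolution $L$-values of a newform in terms of $p$-adic modular forms, assuming that $p^2$ divides the level. We treat every prime $p$ and every pair of newforms of the same even weight. An explicit Euler polynomial in the operator $U_p$ transforms the generating function into a weight 2 $p$-adic cusp form, and we prove that this polynomial is minimal. It equals 1 in the known case. We also show that the original identity is impossible at every prime not dividing the level, and we obtain congruences of Atkin and Swinnerton-Dyer type for the special values.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $f_1$ and $f_2$ be normalized newforms of even weight $k\geq 2$ on $\Gamma_0(N_1)$ and $\Gamma_0(N_2)$, and let $N:=\operatorname{lcm}(N_1,N_2)$. We write $f_j(\tau)=\sum_{n\geq1}a_j(n)q^n$ with $q:=e^{2\pi i\tau}$. The $a_j(n)$ are real. Sums of the products $a_1(n+h)a_2(n)$ have been studied since the work of Selberg \cite{Selberg}, and Hoffstein and Hulse \cite{HH} continued the associated Dirichlet series meromorphically. Mertens and Ono \cite{MO} considered the {\it symmetrized} series
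\[
\Dhat(f_1,f_2,h;s):=\sum_{n=1}^\infty a_1(n+h)a_2(n)\left(\frac1{n^s}-\frac1{(n+h)^s}\right),
\]
which converges conditionally at $s=k-1$. They showed that
\[
\L(f_1,f_2;\tau):=\sum_{h=1}^\infty\Dhat(f_1,f_2,h;k-1)q^h
\]
differs from a mixed mock modular form by an element of $\widetilde M_2^!(\Gamma_0(N)):=\C E_2\oplus M_2^!(\Gamma_0(N))$, the space of weight 2 weakly holomorphic quasimodular forms.

Bringmann, Mertens, and Ono found $p$-adic structure in these values under two hypotheses, namely $f_1=f_2=f$ and $p^2\mid N$. Let $\cE_f:=\sum_{n\geq1}a(n)n^{1-k}q^n$ be the Eichler integral of $f=\sum a(n)q^n$. Theorem 1.1 of \cite{BMO} provides an identity
\begin{equation}\label{BMO}
\L(f,f;\tau)=\delta_1f\cL_f+\delta_2f\cE_f+\cQ_f,
\end{equation}
in which $\delta_1,\delta_2\in\C$, $\cQ_f\in\widetilde M_2^!(\Gamma_0(N))$, and $\cL_f$ is a weakly holomorphic $p$-adic modular form of weight $2-k$. One may take $\delta_2=0$ when $f$ has complex multiplication (CM).

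Here we remove both hypotheses. For example, let $f=\Delta$ be the weight 12 newform of level 1, to which \eqref{BMO} applies for no prime, and put $\Dhat(h):=\Dhat(\Delta,\Delta,h;11)$. For {\it every} prime $p$, we show that the numbers
\[
p^{11}\Dhat(p^3h)-a(p^2)\Dhat(p^2h)+a(p^2)\Dhat(ph)-p^{11}\Dhat(h)
\]
are the coefficients of a $p$-adic cusp form, and that they are $p$-adically divisible by $h$ up to a bounded factor. No shorter real combination of this kind is $p$-adically modular.

To state the results, we fix a prime $p$ and identify $\C$ with $\overline\Q_p$ by a field isomorphism $\iota$. All results hold for every $\iota$, and Theorem~\ref{cong} does not involve it. A series in $\C((q))$ with coefficients in a finite extension of $\Q_p$ is a {\it weakly holomorphic $p$-adic modular form} of weight $w$ if it is a uniform $p$-adic limit of forms in $M^!_{w_j}(\Gamma_0(M))$. Here the level $M$ is arbitrary but independent of $j$, and $w_j\to w$ in $\varprojlim\Z/(p-1)p^t\Z$. A limit of cusp forms is a {\it $p$-adic cusp form}, as in Serre's work \cite{Serre}. We use the operators
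\[
U\sum c(n)q^n:=\sum c(pn)q^n,\qquad V\sum c(n)q^n:=\sum c(n)q^{pn},\qquad D:=q\frac{d}{dq}.
\]

Let $C_j:=\left(\begin{smallmatrix}a_j(p)&1\\-p^{k-1}&0\end{smallmatrix}\right)$ if $p\nmid N_j$, and let $C_j$ be the $1\times1$ matrix $(a_j(p))$ otherwise. If $p^2\mid N_2$, we put $P_p(X):=1$. In all other cases $P_p(X)$ denotes the minimal polynomial of $p^{1-k}C_1\otimes C_2$. For $f_1=f_2=f$, with $A:=a(p)^2p^{1-k}-1$, this gives
\[
P_p(X)=\begin{cases}
1&\text{if }p^2\mid N,\\
X-p^{-1}&\text{if }p\,\|\,N,\\
X^2-1&\text{if }p\nmid N\text{ and }a(p)=0,\\
X^3-AX^2+AX-1&\text{if }p\nmid N\text{ and }a(p)\neq0.
\end{cases}
\]
Up to sign, the cubic is the Euler polynomial of the adjoint $L$-function of $f$. We abbreviate $\cE:=\cE_{f_2}$.

\begin{theorem}\label{main}
There is a decomposition
\begin{equation}\label{decomp}
\L(f_1,f_2;\tau)=\delta_1(f_1\cL-\cQ)+\delta_2f_1\cE+g,
\end{equation}
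where $\delta_1\in\C^\times$, $\delta_2\in\C$, $g\in S_2(\Gamma_0(N))$, and where $\cL\in\C((q))$ and $\cQ\in\widetilde M_2^!(\Gamma_0(N))$ have coefficients in a number field, such that the following are equivalent for every prime $p$ and every $R\in\R[X]$.
\begin{enumerate}
\item The polynomial $P_p$ divides $R$.
\item Both $R(U)(f_1\cL-\cQ)$ and $R(U)(f_1\cE)$ are $p$-adic cusp forms of weight $2$.
\item Both $R(U)(f_1\cL)$ and $R(U)(f_1\cE)$ are overconvergent of weight $2$, with poles allowed at the cusps.
\item The series $R(U)(f_1\cE)$ is a weakly holomorphic $p$-adic modular form of weight $2$.
\end{enumerate}
In particular, $P_p(U)\L(f_1,f_2;\tau)$ is always a $p$-adic cusp form of weight $2$. If $p^2\mid N_2$, then $\cL$ and $\cE$ are overconvergent of weight $2-k$. If $f_2$ has CM, then $\delta_2=0$.
\end{theorem}

For $f_1=f_2$ and $p^2\mid N$ this recovers \eqref{BMO}, and it adds overconvergence and cuspidality. The next theorem determines the range of validity of \eqref{BMO}. It also shows that, at good primes, the obstructions coming from the two mixed mock terms in \eqref{decomp} do not cancel.

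\begin{theorem}\label{sharp}
Suppose that $f_1=f_2=f$.
\begin{enumerate}
\item An identity of the form \eqref{BMO} exists if and only if $p\mid N$.
\item Let $p\nmid N$ with $a(p)^2\neq4p^{k-1}$, and let $R\in\R[X]$. Then $R(U)\L(f,f;\tau)$ is a weakly holomorphic $p$-adic modular form of weight $2$ if and only if $P_p\mid R$.
\item If $f$ is the newform of an elliptic curve over $\Q$, then an identity \eqref{BMO} in which $\cL_f$ has algebraic coefficients exists if and only if $p^2\mid N$.
\end{enumerate}
\end{theorem}

Finally, we obtain congruences for the special values themselves. Let $N_0$ be the prime-to-$p$ part of $N$, and define
\[
Z_p(X):=\det\left(X^2-T_pX+p\mid S_2(\Gamma_0(N_0))\right)\cdot\begin{cases}1&\text{if }p\nmid N,\\X^2-1&\text{if }p\mid N.\end{cases}
\]

\begin{theorem}\label{cong}
Let $p$ be any prime. Write $P_p(U)\L(f_1,f_2;\tau)=\sum b(h)q^h$, and let $\Lambda\subset\R$ be the $\Z_{(p)}$-module generated by the $b(h)$.
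\begin{enumerate}
\item The module $\Lambda$ is finitely generated. For every $t\geq1$, the set of $h$ with $b(h)\in p^t\Lambda$ has density one.
\item If $f_1=f_2$, then there is an integer $c$ such that, for all $h\geq1$, the coefficient of $q^h$ in $Z_p(U)\sum b(n)q^n$ lies in $p^{-c}h\Lambda$.
\end{enumerate}
\end{theorem}

\noindent{\it Three remarks.}

\smallskip\noindent
(1) Apart from \cite{BMO}, the closest results concern the mock modular form alone. Bringmann, Guerzhoy, and Kane \cite{BGK} made it $p$-adically modular by adding $p$-adic multiples of $\cE_f(\tau)$ and $\cE_f(p\tau)$, or by $p$-stabilizing it. Candelori and Castella \cite{CC} explained this geometrically. The existence statement in Theorem~\ref{sharp}~(1) follows from Theorem 1.5 of \cite{BGK}; our contribution there is the converse. Tajima \cite{Tajima} proved that $\cE_f(p\tau)$ really occurs in the correction if $p\nmid6N$, $N\geq5$, and $f$ and $Vf$ are independent in cohomology. We need none of these conditions. In particular we cover CM forms at split primes, where the mock modular form has bounded coefficients. Diamantis \cite{Diamantis} recently located the first occurrence of a large inert prime in the denominators for the weight 2 newform of level 27.

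\smallskip\noindent
(2) The equality $a(p)^2=4p^{k-1}$ would put $\sqrt p$ in the coefficient field of $f$. Hence Theorem~\ref{sharp}~(2) omits at most finitely many good primes, and none if $f$ has rational coefficients.

\smallskip\noindent
(3) We do not prove Theorem~\ref{sharp}~(3) for general $f$. Only the case $p\,\|\,N$ remains, and there it is equivalent to the transcendence of the $p$-adic number $c_p$ in \eqref{cp}. Nor do we prove that $\delta_2=0$ forces CM, which is the subject of a transcendence conjecture in \cite{GKO}.

\medskip
The proofs compare the action of $U$ on products, taken modulo $p$-adic modular forms, with a tensor product of two Hecke modules. Removing such an obstruction with a polynomial in Frobenius is an idea from Coleman's integration theory, which Darmon and Rotger \cite{DR} applied to products of cusp forms and their primitives. The main work lies in showing that the tensor product injects. We recall harmonic Maass forms in Section~\ref{HMF}, and we prove a criterion for overconvergence in Section~\ref{padic}. Section~\ref{gen} treats the generating function, Section~\ref{proofs} contains the proofs of the theorems, and Section~\ref{example} gives an example.

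\section{Harmonic Maass forms}\label{HMF}

We refer to \cite{BF,BOR} for the space $H_{2-k}(\Gamma_0(N_2))$ of harmonic Maass forms with cuspidal shadow, for the operator $\xi_{2-k}$, and for the splitting $\Phi=\Phi^++\Phi^-$ into holomorphic and nonholomorphic parts. We write $y:=\operatorname{Im}\tau$.

\begin{proposition}[{\cite[Proposition 5.1, Theorem 1.3]{BOR}, \cite[Theorem 1.1]{GKO}}]\label{good}
There is a form $\Phi\in H_{2-k}(\Gamma_0(N_2))$ with $\xi_{2-k}\Phi=f_2/\|f_2\|^2$ whose principal part is algebraic at $\infty$ and constant at the other cusps. If $c_\infty$ is the coefficient of $q$ in $\Phi^+$, then $\Phi^+-c_\infty\cE$ has coefficients in a number field. If $f_2$ has CM, then so does $\Phi^+$.
\end{proposition}

In the CM case we replace $c_\infty$ by $0$. We then define
\[
\cL:=\Phi^+-c_\infty\cE,\qquad\delta_1:=\frac{(4\pi)^{k-1}\|f_2\|^2}{(k-2)!},\qquad\delta_2:=c_\infty\delta_1,\qquad\cB:=\C\cL+\C\cE.
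\]
The condition on $\xi_{2-k}\Phi$ says that
\begin{equation}\label{minus}
\delta_1\Phi^-=-\frac1{(k-2)!}\sum_{n=1}^\infty a_2(n)n^{1-k}\Gamma(k-1;4\pi ny)q^{-n}.
\end{equation}
Let $\varepsilon:=1$ if $p\nmid N_2$ and $\varepsilon:=0$ otherwise, and put
\[
\cT_p:=p^{k-1}U-a_2(p)+\varepsilon V.
\]

\begin{lemma}\label{hecke}
The following are true.
\begin{enumerate}
\item If $F\in\cB$, then $D^{k-1}F\in M_k^!(\Gamma_0(N_2))$, and its constant terms vanish at all cusps.
\item If $F\in\cB$, then $\cT_pF\in M^!_{2-k}(\Gamma_0(N_2))$ for every prime $p$.
\item No nontrivial linear combination of $\cL$ and $\cE$ is modular of weight $2-k$ on a congruence subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Bol's identity, by which $D^{k-1}$ intertwines the slash operators of weights $2-k$ and $k$ (see \cite{BOR}). The operator $\cT_p$ is $p^{k-1}$ times the $p$th Hecke operator of weight $2-k$, minus $a_2(p)$. It therefore preserves $H_{2-k}(\Gamma_0(N_2))$. The Hecke relations for $a_2(n)$ show that it annihilates $\cE$ and $\Phi^-$, which gives (2). The period cocycles of $\cE$ and $\Phi^+$ represent nonzero multiples of the images of $f_2$ and $\overline{f_2}$ under the Eichler--Shimura map. This map is injective on $S_k\oplus\overline{S_k}$, so (3) follows.
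\end{proof}

We recall that $a_2(p)=0$ if $p^2\mid N_2$, and that $a_2(p)^2=p^{k-2}$ if $p\,\|\,N_2$. If $p\nmid N_2$, then by Deligne's theorem the roots $\alpha,\beta$ of $X^2-a_2(p)X+p^{k-1}$ are complex conjugates of absolute value $p^{(k-1)/2}$.

\section{$p$-adic modular forms}\label{padic}

\subsection{The geometric setting}

Let $N'$ be a multiple of $N_0$, and let $m\geq3$ be a multiple of $N'$ with $p\nmid m$. Let $\mathcal X$ be the compactified modular curve of full level $m$, with Hodge bundle $\omega$. We view it as a rigid curve over a finite extension of $\Q_p$, which we enlarge as needed. All sections below are required to be invariant under the subgroup of $\operatorname{GL}_2(\Z/m\Z)$ that defines $\Gamma_0(N')$. Taking invariants is exact, by averaging.

Removing the supersingular residue discs from $\mathcal X$ leaves an affinoid $\Xo$. Removing also the residue discs of the cusps leaves an affinoid $\Yo$. For even $w$ we use the following spaces of sections of $\omega^w$.
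\begin{itemize}
\item $\Mhat_w$ consists of the sections on $\Yo$ whose expansion at $\infty$ lies in $\C((q))$.
\item $M_w^\dagger$ consists of the {\it overconvergent} forms, that is, sections on a strict neighborhood of $\Xo$, with poles allowed at the cusps.
\item $\cR_w$ consists of the germs of sections on the outer annuli of the supersingular discs. The subspace $\cR_w^+$ consists of those that extend over the whole discs.
\end{itemize}
We also let $\cC_w$ be the space of tuples $(G_\kappa)$ with $G_\kappa\in\C((q^{1/m}))$. Here $\kappa$ runs through the level structures on the Tate curve, which we simply call cusps.

We require the following standard facts \cite{Katz,Coleman,Serre}. For canonical subgroups at all primes, including 2 and 3, see also \cite{Buzzard}.

\smallskip\noindent
(a) Elements of $\Mhat_w$ are determined by their expansions at $\infty$, which have bounded coefficients. For $r\geq0$ we have
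\[
M_w^!(\Gamma_0(N'p^r))\subset M_w^\dagger\subset\Mhat_w\subset\C((q)).
\]
Every weakly holomorphic $p$-adic modular form of weight $w$ lies in $\Mhat_w$ for sufficiently divisible $N'$. A section $G$ on $\Yo$ has expansions $\sum_{n\in\Z}G_\kappa(n)q^{n/m}$ with $G_\kappa(n)\to0$ as $n\to-\infty$. It extends meromorphically to $\Xo$ if each expansion has finitely many negative powers, and it is then a weakly holomorphic $p$-adic modular form. If only positive powers occur, it is a $p$-adic cusp form. The series $E_2$ defines a section of $\omega^2$ on $\Xo$ with the same expansion at every cusp.

\smallskip\noindent
(b) Division by the canonical subgroup defines a lift $\phi$ of Frobenius, with $\phi^*\omega\cong\omega$. It is finite and flat of degree $p$ on $\Xo$, on $\Yo$, and between small strict neighborhoods. Pullback and normalized trace extend $V$ and $U$ to $\Mhat_w$, $M_w^\dagger$, $\cR_w$, and $\cC_w$. We have
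\begin{equation}\label{UV}
UV=1,\qquad V(GH)=VG\cdot VH,\qquad U(G\cdot VH)=UG\cdot H.
\end{equation}
There is a permutation $\sigma$ of the cusps with $(VG)_\kappa=V(G_{\sigma\kappa})$ and $(UG)_{\sigma\kappa}=U(G_\kappa)$. On the Banach space of sections over $\Xo$ we have $\|U\|\leq1$. The sections over a small standard affinoid strict neighborhood form a Banach space with dense image in this one, and $U$ is compact on it.

\smallskip\noindent
(c) Away from the cusps, $D^{k-1}$ is an algebraic differential operator $\omega^{2-k}\to\omega^k$. It satisfies $D^{k-1}V=p^{k-1}VD^{k-1}$ and $UD^{k-1}=p^{k-1}D^{k-1}U$. Its kernel and cokernel are those of the Gauss--Manin connection on $\operatorname{Sym}^{k-2}H^1_{\mathrm{dR}}$ of the universal curve. On a supersingular disc this connection has a basis of horizontal sections, given by crystalline cohomology \cite{KatzDwork}. Consequently $\cR_k^+=D^{k-1}\cR^+_{2-k}$, and $\cR_k/D^{k-1}\cR_{2-k}$ is a finite-dimensional space of residues. The kernel of $D^{k-1}$ on $\cR_{2-k}$ is finite-dimensional and lies in $\cR^+_{2-k}$. On this kernel $V$ acts through the $(k-2)$nd symmetric power of crystalline Frobenius, so its eigenvalues have complex absolute value $p^{(k-2)/2}$.

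\subsection{Eichler integrals}

Write $G^\flat:=(1-VU)G$, so that $UG^\flat=0$. The next lemma is essentially due to Coleman \cite{Coleman}. We include a proof that applies to every $p$.

\begin{lemma}\label{coleman}
The following are true.
\begin{enumerate}
\item If the image of $G\in M_k^\dagger$ in $\cR_k$ lies in $D^{k-1}\cR_{2-k}$, then
\[G\in M_k^!(\Gamma_0(N'))+D^{k-1}M^\dagger_{2-k}.\]
\item We have $VU=1$ on $M_k^\dagger/D^{k-1}M^\dagger_{2-k}$. If $F\in\C((q))$ and $D^{k-1}F\in M_k^\dagger$, then $F^\flat\in M^\dagger_{2-k}$.
\item If $F\in M^\dagger_{2-k}$ and $D^{k-1}F\in M_k^!(\Gamma_0(N'))$, then $F\in M^!_{2-k}(\Gamma_0(N'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $\mathcal X$ by a strict neighborhood of $\Xo$ and the supersingular discs. The first cohomology of $\omega^w$ vanishes after twisting by a large multiple of the cusps. Rigid GAGA therefore gives
\begin{equation}\label{MV}
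\cR_w=M_w^\dagger+\cR_w^+,\qquad M_w^\dagger\cap\cR_w^+=M_w^!(\Gamma_0(N')).
\end{equation}

(1) Write $G=D^{k-1}(F+F')$ in $\cR_k$, with $F\in M^\dagger_{2-k}$ and $F'\in\cR^+_{2-k}$. Then $G-D^{k-1}F$ lies in $M_k^\dagger\cap\cR_k^+$.

(2) By Riemann--Roch, the pole orders of a form in $M_k^!(\Gamma_0(N'))$ can be reduced below a fixed bound modulo $D^{k-1}M^!_{2-k}(\Gamma_0(N'))$. Together with (1) and (c), this shows that $M_k^\dagger/D^{k-1}M^\dagger_{2-k}$ is finite-dimensional. Hence $UV=1$ implies $VU=1$ there. In particular, $(D^{k-1}F)^\flat=D^{k-1}F_1$ for some $F_1\in M^\dagger_{2-k}$, and then $F^\flat=F_1^\flat$.

(3) By (c), the equation $D^{k-1}F'=D^{k-1}F$ has a solution $F'\in\cR^+_{2-k}$, and $F-F'$ lies in $\cR^+_{2-k}$ as well. Now apply \eqref{MV}.
\end{proof}

\subsection{A criterion for overconvergence}

The following proposition allows us to exclude all $p$-adic modular forms, rather than only the overconvergent ones. It is in the spirit of the full faithfulness theorem for $F$-isocrystals \cite{Kedlaya}, but we argue directly.

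\begin{proposition}\label{rigid}
Suppose that $F\in\C((q))$ satisfies $G:=VF-\lambda F\in M_w^\dagger$, where $0<|\lambda|_p\leq1$. If $uF\in\Mhat_{w+l}$ for some nonzero $u\in\Mhat_l$, then $F\in M_w^\dagger$.
\end{proposition}

\begin{proof}
Let $s$ be the meromorphic section $(uF)/u$ on $\Yo$. Clearing denominators and comparing $q$-expansions gives $Vs-\lambda s=G$. Since $G$ has no poles on $\Yo$, the polar divisor of $s$ equals its own pullback under $\phi$. This divisor is finite, and pullback multiplies its degree by $p$. Hence $s$ has no poles on $\Yo$.

Next, $G$ has poles of finite order at the cusps. Thus $s_{\sigma\kappa}(n)=\lambda s_\kappa(pn)$ for all sufficiently negative $n$. For such $n$ and all $j\geq0$ we get
\[
\max_\kappa|s_\kappa(n)|_p\leq\max_\kappa|s_\kappa(p^jn)|_p.
\]
The right side tends to zero as $j\to\infty$. So $s$ extends meromorphically to $\Xo$, and its $q$-expansion is $F$.

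We have $F-\lambda UF=UG$, and so $F-\lambda^jU^jF\in M_w^\dagger$ for all $j$. Choose $j$ so large that $F':=U^jF$ has no poles at the cusps, and put $G':=F'-\lambda UF'=U^{j+1}G$. It remains to show that $F'$ is overconvergent.

Let $B$ be the Banach space of sections on $\Xo$, and let $B'$ be the space of sections on a small neighborhood as in (b), chosen so that $G'\in B'$. Riesz theory for the compact operator $U$ \cite{Serre62} gives a $U$-stable decomposition $B'=B_0\oplus B_+'$. Here $B_0$ is finite-dimensional with unit eigenvalues, and $U^n\to0$ on $B'_+$. Since $\|U\|\leq1$ on $B$, the subspace $B_+:=\{b\in B:U^nb\to0\}$ is closed. It contains $B'_+$ and meets $B_0$ trivially. Thus $B_0\oplus B_+$ is closed and dense, and so it equals $B$. Write $F'=F_0+F_+$ and $G'=G_0+G_+$ accordingly. Then $G_+\in B'_+$, and
\[
F_+=\sum_{n=0}^\infty\lambda^nU^nG_+.
\]
This series converges in $B'$, so $F'\in B'$.
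\end{proof}

\section{The generating function}\label{gen}

\subsection{Holomorphic projection}

We need Theorem 1.1 of \cite{MO} with control at all cusps. This comes from its proof, which we recall.

\begin{proposition}\label{proj}
There is a form $\cQ=W+eE_2$, with $W\in M_2^!(\Gamma_0(N))$ and with coefficients in a number field, such that for every $\gamma\in\SL_2(\Z)$ the series
\begin{equation}\label{cusps}
(f_1|_k\gamma)(\Phi|_{2-k}\gamma)^+-W|_2\gamma-eE_2
\end{equation}
contains only positive powers of $q$. Moreover, \eqref{decomp} holds for some $g\in S_2(\Gamma_0(N))$.
\end{proposition}

\begin{proof}
Since $f_1$ is a cusp form, the nonpositive powers in the first term of \eqref{cusps} involve only the negative powers in $(\Phi|_{2-k}\gamma)^+$. Their coefficients are therefore algebraic. The residue theorem is the only obstruction to prescribing the principal parts of $W$, constant terms included, and a suitable algebraic $e$ removes it. This gives $\cQ$.

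The function $\Psi:=f_1\Phi-W-e(E_2-\frac3{\pi y})=\sum_hc_h(y)q^h$ has weight 2 and is $O(1/y)$ at every cusp. By holomorphic projection \cite[Section IV.6]{GZ}, the numbers
\[
\lim_{s\to0^+}4\pi h\int_0^\infty c_h(y)e^{-4\pi hy}y^s\,dy\qquad(h\geq1)
\]
are the coefficients of a form in $S_2(\Gamma_0(N))$. The series $f_1\Phi^+-\cQ$ contributes its own coefficients. By \eqref{minus}, the contribution of $f_1\Phi^-$ is the limit of $-\delta_1^{-1}\sum_na_1(n+h)a_2(n)n^{1-k}I_s(n)$, where
\[
I_s(n):=\frac{4\pi h}{(k-2)!}\int_0^\infty\Gamma(k-1;4\pi ny)e^{-4\pi hy}y^s\,dy=C_h(s)n^{-1-s}+O_h(n^{-2}).
\]
This estimate is uniform for $0\leq s\leq1$, and $C_h$ is continuous and positive. Also $I_0(n)=1-(n/(n+h))^{k-1}$. Deligne's bound controls the error term, and Abel's theorem for Dirichlet series applies to the main term. Hence the limit is $-\delta_1^{-1}\Dhat(f_1,f_2,h;k-1)$. Since $\delta_1\Phi^+=\delta_1\cL+\delta_2\cE$, we obtain \eqref{decomp}.
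\end{proof}

\subsection{The action of $U$ on products}

Let $\cS=\bigoplus\cS_w$ be a commutative graded algebra containing $\bigoplus M_w^\dagger$, to which $U$ and $V$ extend linearly so that \eqref{UV} holds. The basic example is $\cS_w=\C((q))$. We consider elements $F\in\cS_{2-k}$ with
\begin{equation}\label{hyp}
F^\flat\in M^\dagger_{2-k}\qquad\text{and}\qquad\cT_pF\in M^\dagger_{2-k}.
\end{equation}
By Lemmas~\ref{hecke} and \ref{coleman}~(2), every $F\in\cB$ satisfies \eqref{hyp}.

Let $\cA$ be spanned by $f_1$, together with $Vf_1$ if $p\nmid N_1$. Let $\cB_F\subset\cS_{2-k}/M^\dagger_{2-k}$ be spanned by $F$, together with $p^{1-k}VF$ if $p\nmid N_2$. On these spanning vectors, $U$ acts by the matrices $C_1$ and $p^{1-k}C_2$ respectively. The vectors spanning $\cB_F$ need not be independent.

\begin{proposition}\label{euler}
Assume \eqref{hyp}. The multiplication map $\cA\otimes\cB_F\to\cS_2/M_2^\dagger$ carries $U\otimes U$ to $U$, and $P_p(U)(f_1F)\in M_2^\dagger$. If $p^2\mid N_2$, then $F\in M^\dagger_{2-k}$.
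\end{proposition}

\begin{proof}
Since $(VF)^\flat=0$, every $G$ representing a class in $\cB_F$ has $G^\flat\in M^\dagger_{2-k}$. For $u\in\cA$, we find from \eqref{UV} that
\[
U(uG)=U(uG^\flat)+U(u\cdot VUG)\equiv Uu\cdot UG\pmod{M_2^\dagger}.
\]
If $p^2\nmid N_2$, then $P_p(U\otimes U)=0$ by definition. If $p^2\mid N_2$, then $\cT_p=p^{k-1}U$, and so $F=F^\flat+VUF$ is overconvergent.
\end{proof}

\begin{proposition}\label{inject}
If $F\in\cB$, then the multiplication map $\cA\otimes\cB_F\to\C((q))/\Mhat_2$ is injective.
\end{proposition}

\begin{proof}
We may assume that $\cB_F\neq0$. On this space $V=U^{-1}$. Its eigenvalues lie among $\alpha,\beta$ if $p\nmid N_2$, and they equal $\pm p^{k/2}$ if $p\,\|\,N_2$. Proposition~\ref{rigid} thus has the following consequence.
\begin{quote}
$(*)$ If $G$ represents an eigenvector of $V$ in $\cB_F$, and if $u\in\Mhat_l$ satisfies $uG\in\Mhat_{l+2-k}$, then $u=0$.
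\end{quote}
This settles the case $\dim\cB_F=1$. Otherwise choose representatives $F_1,F_2$ of a basis with $VF_1\equiv\lambda_1F_1$ and $VF_2\equiv\lambda_2F_2+cF_1$. Suppose that $u_1F_1+u_2F_2\in\Mhat_2$, where $u_1,u_2\in\cA$ are not both zero. By $(*)$ we have $u_2\neq0$. Applying $V$ and eliminating $F_2$ gives
\[
(\lambda_2u_1Vu_2-\lambda_1u_2Vu_1-cu_2Vu_2)F_1\in\Mhat_{k+2}.
\]
By $(*)$ the first factor vanishes. So $r:=u_1/u_2\in\C((q))$ satisfies $\lambda_2r=\lambda_1Vr+c$. If $n$ were the least nonzero exponent in $r$, then $pn$ would be the least one on the right side. Hence $r$ is constant. It follows that $F_2+rF_1$ represents an eigenvector with eigenvalue $\lambda_2$. But $u_2(F_2+rF_1)\in\Mhat_2$, which contradicts $(*)$.
\end{proof}

\subsection{Cusps and supersingular annuli}

For $F\in\cB$, the overconvergent form $P_p(U)(f_1F)$ has images in $\cC_2$ and $\cR_2$. They can be computed from local primitives.

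\begin{lemma}\label{local}
Let $F\in\cB$. Let $\cS$ be $\cC$ or $\cR$, and in the second case assume that $p\nmid N_2$. There is an $\widetilde F\in\cS_{2-k}$ such that $D^{k-1}\widetilde F$ is the image of $D^{k-1}F$, and $P_p(U)(f_1\widetilde F)$ is the image of $P_p(U)(f_1F)$. In the second case $\widetilde F\in\cR^+_{2-k}$.
\end{lemma}

\begin{proof}
A primitive $\widetilde F$ exists by termwise integration in the first case, using Lemma~\ref{hecke}~(1). In the second case it exists by (c), and every primitive lies in $\cR^+_{2-k}$.

The kernel $K$ of $D^{k-1}$ on $\cS_{2-k}$ is finite-dimensional, so $U=V^{-1}$ on $K$. The eigenvalues $\lambda$ of $V$ on $K$ have complex absolute value $1$ in the first case and $p^{(k-2)/2}$ in the second. By the facts recalled at the end of Section~\ref{HMF}, we have $p^{k-1}\lambda^{-1}-a_2(p)+\varepsilon\lambda\neq0$. Thus $\cT_p$ is invertible on $K$. Since $\cT_p\widetilde F-\cT_pF\in K$, we may adjust $\widetilde F$ so that $\cT_p\widetilde F=\cT_pF$ in $\cS$. The difference $\widetilde F^\flat-F^\flat$ lies in $K$ and is killed by $U$, so it vanishes too.

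Now embed $\bigoplus M_w^\dagger$ diagonally in the algebra with graded pieces $\C((q))\times\cS_w$. We have shown that the pair $(F,\widetilde F)$ satisfies \eqref{hyp}. The lemma follows from Proposition~\ref{euler} applied to this pair.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

\subsection{Proof of Theorem~\ref{main}}

The decomposition is Proposition~\ref{proj}, and $\delta_2=0$ in the CM case by construction. Proposition~\ref{euler} gives the assertion for $p^2\mid N_2$, and it shows that (1) implies (3). Each of (2) and (3) implies (4).

To see that (1) implies (2), apply Lemma~\ref{local} with $\cS=\cC$. For classical forms of level dividing $N$, the expansion at $\kappa$ is the Fourier expansion of the translate by some $\gamma_\kappa\in\SL_2(\Z)$. If $F=\cE$, then $\widetilde F_\kappa$ has no negative powers. If $F=\cL$, then Bol's identity shows that $\widetilde F_\kappa$ has the same negative powers as $(\Phi|_{2-k}\gamma_\kappa)^+$. In view of \eqref{cusps}, the tuple $f_1\widetilde F$ in the first case, and $f_1\widetilde F-\cQ$ in the second, contains only positive powers. This property is preserved by $U$. Hence, if $P_p\mid R$, both series in (2) are sections on $\Xo$ that vanish at all cusps. The same is true of $R(U)g$, and so of $R(U)\L(f_1,f_2;\tau)$. By (a), they are $p$-adic cusp forms.

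It remains to show that (4) implies (1), and we may assume that $p^2\nmid N_2$. More generally, let $F\in\cB$ be nonzero, and suppose that $R(U)(f_1F)\in\Mhat_2$ for some $N'$. Propositions~\ref{euler} and \ref{inject} give
\begin{equation}\label{ann}
R(U\otimes U)(f_1\otimes F)=0\qquad\text{in }\cA\otimes\cB_F.
\end{equation}
The vectors $U^if_1\otimes U^jF$ span this space, so $R(U\otimes U)$ vanishes on all of it. If $\dim\cB_F$ equals the size of $C_2$, we conclude that $P_p\mid R$.

Suppose that $p\,\|\,N_2$. The coefficient of $q^{p^j}$ in $\cE$ is $\pm p^{-jk/2}$. Thus $\cE$ is unbounded and $\dim\cB_\cE=1$, as required.

Suppose now that $p\nmid N_2$. Lemmas~\ref{hecke} and \ref{coleman}~(3) show that
\begin{equation}\label{nonzero}
F\notin M^\dagger_{2-k}\qquad\text{for every nonzero }F\in\cB.
\end{equation}
So only the case $\dim\cB_F=1$ remains. After relabeling, $U$ acts on $\cB_F$ by $p^{1-k}\alpha$, and therefore $R(p^{1-k}\alpha C_1)=0$. Since $R$ and $C_1$ are real, complex conjugation gives $R(p^{1-k}\beta C_1)=0$. If $\alpha\neq\beta$, then $C_2$ is diagonalizable, and we obtain $P_p\mid R$.

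Finally, if $\alpha=\beta$, then $\dim\cB_\cE=2$. Indeed, otherwise $V\cE-\alpha\cE$ would be overconvergent. But $a_2(p^j)=(j+1)\alpha^j$, so its coefficient at $q^{p^j}$ is $-\alpha^{1-j}$, which is unbounded. This completes the proof. \qed

\subsection{Proof of Theorem~\ref{sharp}}

(1) Suppose that \eqref{BMO} holds with some constants $\delta_1',\delta_2'$. Comparison with \eqref{decomp} gives
\begin{equation}\label{compare}
f\cdot\left(\delta_1\cL+(\delta_2-\delta_2')\cE\right)-\delta_1'f\cL_f\in\widetilde M_2^!(\Gamma_0(N)).
\end{equation}
Hence $fF\in\Mhat_2$ for a nonzero $F\in\cB$ and a suitable $N'$. Proposition~\ref{inject} gives $F\in M^\dagger_{2-k}$, and so $p\mid N$ by \eqref{nonzero}.

Conversely, the case $p^2\mid N$ is contained in Theorem~\ref{main}. For $p\,\|\,N$ we follow \cite{BGK}. Put $\mu:=a(p)p^{1-k}$, so that $|\mu|_p>1$ and $(U-\mu)\cL\in M^!_{2-k}(\Gamma_0(N))$. The series
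\[
G:=\sum_{j=0}^\infty\mu^{-j-1}U^j(U-\mu)\cL
\]
converges uniformly to a weakly holomorphic $p$-adic modular form, and $\cL+G=\lim_j\mu^{-j}U^j\cL$. This limit is killed by $U-\mu$, so it contains only positive powers of $q$. It is also killed by $\cT_\ell$ for each prime $\ell\neq p$, because $\cT_\ell$ commutes with $U$ and $\cT_\ell\cL$ is bounded. These relations determine it from its first coefficient $c_p$. Hence
\begin{equation}\label{cp}
\cL=-G+c_p\cE.
\end{equation}
Substituting this into \eqref{decomp} gives \eqref{BMO}.

(2) Sufficiency was shown in the proof of Theorem~\ref{main}. If $R(U)\L(f,f;\tau)\in\Mhat_2$, then \eqref{ann} holds for $F=\Phi^+$. Since $\alpha\neq\beta$, the argument following \eqref{ann} gives $P_p\mid R$.

(3) By Theorem~\ref{main} and part (1), we need only exclude $p\,\|\,N$. We use Bertrand's theorem \cite{Bertrand}: if $0<|t|_p<1$, then at least two of the values $E_2(t),E_4(t),E_6(t)$ of the Eisenstein $q$-series are algebraically independent.

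Suppose that $p\,\|\,N$ and that $\cL_f$ has algebraic coefficients. Choose a $\overline\Q$-linear map $\C\to\overline\Q$ sending $\delta_1$ to $1$, and apply it to the coefficients in \eqref{compare}. Since $\widetilde M_2^!(\Gamma_0(N))$ has a rational basis, we obtain an algebraic $c$ such that $F:=\cL+c\cE$ satisfies $fF\in\Mhat_2$. In particular $F$ lies in the field $\mathcal F$ of quotients of bounded power series. This field also contains all modular functions on $X_0(N)$. It does not contain $\cE$, because $\cE$ is analytic and unbounded on $|q|_p<1$ and Gauss norms are multiplicative.

Let $\varphi:X_0(N)\to E$ be a modular parametrization with $\varphi(\infty)=0$, where $E$ is given over $\Q$ by $y^2=4x^3-g_2x-g_3$. Consider those differentials $(ux+v)\,dx/y$, with constants $u,v$, whose pullback has a primitive in $\mathcal F$. They form a vector space not containing $dx/y$, so its dimension is at most one. By Lemma~\ref{hecke}, $dF$ defines a nonzero algebraic class in the $f$-eigenspace of $H^1_{\mathrm{dR}}(X_0(N))$. This eigenspace is $\varphi^*H^1_{\mathrm{dR}}(E)$. Our space therefore contains a nonzero differential with $u,v\in\overline\Q$.

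On the other hand, $E$ becomes a Tate curve $\mathbb G_m/t^\Z$ over a finite extension of $\Q_p$. If $z$ is the coordinate on $\mathbb G_m$ and $dx/y=\Omega\,dz/z$, then
\[
\Omega^2x=\frac{E_2(t)}{12}+\sum_{n\in\Z}\frac{t^nz}{(1-t^nz)^2},\qquad g_2=\frac{E_4(t)}{12\Omega^4},\qquad g_3=-\frac{E_6(t)}{216\Omega^6}.
\]
It follows that
\[
\Omega\left(x-\frac{E_2(t)}{12\Omega^2}\right)\frac{dx}y=d\left(\frac1{1-z}+\sum_{n=1}^\infty\left(\frac{t^nz}{1-t^nz}-\frac{t^nz^{-1}}{1-t^nz^{-1}}\right)\right).
\]
On the disc $|q|_p<1$, the map $\varphi$ lifts to a nonconstant invertible function $z(q)$ with $z(0)=1$. Such a function has integral coefficients, so this primitive pulls back to an element of $\mathcal F$. The two differentials are thus proportional, and $E_2(t)/\Omega^2$ is algebraic. Now all three Eisenstein values lie in $\overline\Q(\Omega)$, contrary to Bertrand's theorem. \qed

\subsection{Proof of Theorem~\ref{cong}}

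(1) By \eqref{decomp}, the $b(h)$ span a finite-dimensional $\Q$-vector space. Choose a basis $\theta_1,\dots,\theta_d$, and write $b(h)=\sum_ib_i(h)\theta_i$ with $b_i(h)\in\Q$. As $\iota$ varies, the vectors $(\iota\theta_i)_i$ span $\overline\Q_p^{\,d}$, because a subspace of $\C^d$ that is stable under $\operatorname{Aut}(\C)$ is defined over $\Q$. Thus each $\sum_hb_i(h)q^h$ is a finite linear combination of the $p$-adic cusp forms $\sum_h\iota(b(h))q^h$. The $b_i(h)$ are therefore $p$-adically bounded, so $\Lambda$ is finitely generated. By Serre's theorem \cite{Serre76}, a density one set of the coefficients of an integer weight cusp form is divisible by any given power of $p$. This property passes to uniform limits and to finite linear combinations, which proves (1).

(2) Call a series $\sum c(h)q^h$ {\it divisible} if $|c(h)/h|_p$ is bounded for $h\geq1$. Divisible series form a $U$-stable vector space that contains $DM_0^\dagger$. By the argument just given, it suffices to show for each $\iota$ that $Z_p(U)P_p(U)\L(f,f;\tau)$ is divisible. We take $N'=N_0$.

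Write $\L(f,f;\tau)=fF-W_1-e_1E_2$, with $F\in\cB$ and $W_1\in M_2^!(\Gamma_0(N))$. The form
\[
E_2^{(p)}:=\frac{E_2-pVE_2}{1-p}\in M_2(\Gamma_0(p))
\]
is fixed by $U$. It differs from $E_2$ by a multiple of $E_2-VE_2$, which is divisible and vanishes at all cusps of $\Xo$. We may therefore replace $P_p(U)\L(f,f;\tau)$ by
\[
H:=P_p(U)\left(fF-W_1-e_1E_2^{(p)}\right).
\]
By the proof of Theorem~\ref{main}, $H$ is overconvergent and vanishes at the cusps.

Put $H':=H$ if $p\nmid N$, and $H':=(U^2-1)H$ otherwise. We claim that the image of $H'$ lies in $D\cR_0$. If $p\nmid N$, then $P_p(1)=0$, so Lemma~\ref{local} shows that this image is $P_p(U)(f\widetilde F-W_1)$. Here $f\widetilde F-W_1\in\cR_2^+\subset D\cR_0$, and $U$ preserves $D\cR_0$. If $p\mid N$, we use residues to identify $\cR_2/D\cR_0$ with the functions on the supersingular points of $X_0(N_0)$. On differentials $\phi^*=pV$, and $\phi$ has degree $p$ on each annulus. Hence $V$ permutes the residues by Frobenius. All supersingular points of $X_0(N_0)$ are defined over $\mathbb F_{p^2}$, so $V^2=U^2=1$ on the residues. This proves the claim.

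Lemma~\ref{coleman}~(1) in weight 2 now gives $H'\equiv W_2\pmod{DM_0^\dagger}$ for some $W_2\in M_2^!(\Gamma_0(N_0))$. The constant terms of $W_2$ vanish, so it defines a class in $H^1_{\mathrm{dR}}(X_0(N_0))$. Let $\chi$ be the characteristic polynomial of $T_p$ on $S_2(\Gamma_0(N_0))$. By the Hodge decomposition $\chi(T_p)$ kills this cohomology, and so $\chi(T_p)W_2\in DM_0^!(\Gamma_0(N_0))$. Modulo $DM_0^\dagger$ we have $T_p=U+pV=U+pU^{-1}$. Since
\[
\det(X^2-T_pX+p)=X^{\deg\chi}\chi(X+p/X),
\]
we conclude that $Z_p(U)H\in DM_0^\dagger$. \qed

\section{Example}\label{example}

We revisit the CM form $f(\tau)=\eta(3\tau)^8=q-8q^4+20q^7-70q^{13}+\cdots$ of weight 4 and level 9. As in Section 6 of \cite{BMO}, we have $\delta_2=0$, $1/\delta_1=1.0468\dots$, and
\[
\cL=q^{-1}-\frac14q^2+\frac{49}{125}q^5-\frac3{32}q^8-\frac{771}{1331}q^{11}+\cdots.
\]
Since $S_2(\Gamma_0(9))=0$, Proposition~\ref{proj} gives $g=0$ and $\cQ=\frac18(9E_2(9\tau)-E_2(3\tau))$. The normalized values $d(h):=\Dhat(f,f,h;3)/\delta_1$ are thus the coefficients of $f\cL-\cQ$. They vanish unless $3\mid h$, and the first few are as follows.
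\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{|c||c|c|c|c|}
\hline h&3&6&9&12\\
\hline d(h)&-\frac{45}4&\frac{1674}{125}&\frac{27081}{4000}&-\frac{11045871}{133100}\\
\hline
\end{array}
\]

The prime $p=3$ is the only one covered by \cite{BMO}. Here $P_3=1$, so $\sum d(h)q^h$ is itself a 3-adic cusp form. The factor $X^2-1$ of $Z_3$ served only to remove residues. There is a single supersingular $j$-invariant in characteristic 3, so the residue theorem already makes them vanish. Therefore $d(h)/h$ is 3-adically bounded.

For $p=2$, Theorem~\ref{sharp} shows that \eqref{BMO} fails. Since $a(2)=0$, we have $P_2(X)=X^2-1$, and also $Z_2=1$. Hence
\[
\sum_{h=1}^\infty\left(d(4h)-d(h)\right)q^h
\]
is a 2-adic cusp form, and $(d(4h)-d(h))/h$ is 2-adically bounded. In particular, $d(4^nh)$ converges in $\Q_2$ as $n\to\infty$, for every $h$. The cancellation is visible in the table: both $d(3)$ and $d(12)$ have 2-adic valuation $-2$, while
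\[
d(12)-d(3)=-4\cdot\frac{596781}{33275}.
\]

\end{document}
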